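\documentclass{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\dcl}{dcl}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\ind}{\mathrel{\downarrow}}
\renewcommand{\labelenumi}{\textnormal{(\roman{enumi})}}

\begin{document}
\title{Schlichting's Theorem without definability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a saturated first-order or metric structure, an invariant family of commensurable subsets, subgroups, subrings, vector subspaces or subfields is commensurable with a single invariant one. No definability is required of the family; if it is type-definable, the invariant object can be chosen type-definable too. We also prove Schlichting's Theorem for uniformly commensurable subfields of an arbitrary field, which Ben Yaacov and Wagner had left open.
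\end{abstract}
\maketitle

\section*{Introduction}

By a theorem of Schlichting \cite{sch} and of Bergman and Lenstra \cite{bl}, a family of uniformly commensurable subgroups is commensurable with a subgroup that has all the symmetries of the family. There are analogues for sets \cite{neu}, vector spaces \cite{wa98} and approximate subgroups \cite{zou}. For vector spaces, Kazhdan and Polishchuk \cite{kp} made the bounds explicit, and Polishchuk and Ryan \cite{pr} recently obtained polynomial bounds in any modular lattice.

In model theory one replaces finite index by bounded index. Wagner \cite{wa16} proved the resulting statement for hyperdefinable families of groups, and Ben Yaacov and Wagner \cite[Theorem 2.4]{byw} proved it for type-definable families of sets, groups and vector spaces in metric structures. Their argument minimises a rank which is built from the formul\ae\ defining the family and takes values in a compact space. It therefore says nothing about the group generated by a definable set, or about a connected component such as $G^{000}$, although bounded index makes good sense for any subgroup invariant over a small set.

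We shall show that invariance is enough. Theorem~\ref{thm:main} assumes no definability of the ambient object, the family, its members, or the group action. It covers rings and fields as well as sets, groups and vector spaces. In all five cases type-definable data yield a type-definable solution, so the theorem contains that of Ben Yaacov and Wagner. As an application we obtain a version for type-definable approximate subgroups. The one definability hypothesis we keep is that the acting group be type-definable, and Example~\ref{ex:tree} shows that it cannot be dropped.

As in \cite{wa98,byw}, we begin with a fixed point theorem for semi-lattices, and we borrow from those papers the operation $(s,f)\mapsto s^f$. We use no rank, however. Compactness is applied only to the parameters, in order to construct a long sequence of models along which independence is governed by coheirs.

The last section concerns fields. Schlichting's Theorem for subfields with uniformly finite mutual degrees is proved in \cite[Theorem 3.1]{byw} when the extensions are separable or the degree of imperfection is finite, and the general case is left open there. We settle it, with explicit bounds, in Theorem~\ref{thm:fields}.

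\section{Narrow semi-lattices}

We work in a monster model $\fM$ of a classical or continuous theory. Thus $\fM$ is $\kappa$-saturated and strongly $\kappa$-homogeneous, and \emph{small} means of cardinality less than $\kappa$; other sets are \emph{large}. For convenience $\kappa$ is strongly inaccessible and larger than the language (as usual, a class-sized model can be used instead). Tuples, parameter sets and elementary submodels $M$ are small, and models are enumerated as tuples.

Write $B\ind_M C$ if $\tp(B/MC)$ is finitely satisfiable in $M$, that is, a limit of types realised in $M$. We shall use the following standard properties of coheirs.
\begin{itemize}
\item[(C1)] For all $B,C$ there is $B'\equiv_M B$ with $B'\ind_M C$. If $B\ind_M C$, then $\tp(B/MC)$ extends to a global $M$-invariant type.
\item[(C2)] Given $M$ and $C$, the condition $B\ind_M C$ is type-definable in $B$, and it can be checked on finite subtuples of $B$.
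\item[(C3)] If $B\ind_M C$, and $B'\ind_{M'}MBC$ for some model $M'\subseteq B$, then $BB'\ind_M C$.
\item[(C4)] If $B\ind_M C$, then $\dcl(MB)\ind_M C$.
\end{itemize}

Fix a group $\Gamma$, type-definable over $\emptyset$ and possibly trivial. Put
\[G=\Gamma\rtimes\Aut(\fM),\qquad G_B=\Aut(\fM/B).\]
When $G$ acts on a set, the \emph{conjugates} of a point $s$ are the points of its $G$-orbit, and a small set $B$ \emph{supports} $s$ if $G_B$ fixes $s$. In that case $\gamma\sigma s$ is supported by $\gamma$ together with $\sigma(B)$, for $\gamma\in\Gamma$ and $\sigma\in\Aut(\fM)$.

\begin{definition}\label{dfn:narrow}
Let $\fL$ be a non-empty partially ordered set in which every non-empty small subset has a meet. Suppose it carries a binary operation $(s,f)\mapsto s^f$, and an action of $G$ preserving the order and the operation. We call $\fL$ \emph{narrow} if the following conditions hold.
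\begin{enumerate}
\item Every element has a support, and each small set supports only a small number of elements.
\item We have $s\le s^f$, and $t\le s\le t^f$ implies $s^f=t^f$.
\item For all $t\le s$ there is a small bound on the cardinality of chains between $t$ and $s$.
\item For all $s,f$ there is a small bound on the number of values that $t\mapsto t^f$ takes on a chain below $s$.
\end{enumerate}
\end{definition}

The simplest example is a commensurability class of sets, with $s^f=s\cup f$. For $t\le s$, the equality $t^f=s^f$ should be read as saying that $t$ is independent from $f$ over $s$. Note that by (ii) the fibres of $t\mapsto t^f$ are convex: if $u\le v\le w$ and $u^f=w^f$, then $v^f=u^f$.

\begin{theorem}\label{thm:fixed}
If $\fL$ is narrow, then $G$ has a least fixed point $n$ in $\fL$. Moreover, for every $r\le n$ and every $f\in\fL$ there is a conjugate $f'$ of $f$ with $n\le r^{f'}$.
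\end{theorem}

We need two lemmas, in which $\fL$ is assumed narrow.

\begin{lemma}\label{lem:meet}
Let $s\in\fL$ and $Y\subseteq\fL$. Suppose there is a small $\mu$ such that, for each small $Y_0\subseteq Y$, chains between $s\wedge\bigwedge Y_0$ and $s$ have cardinality at most $\mu$. Then $\{s\}\cup Y$ has a meet. Consequently, every non-empty subset of $\fL$ with an upper bound has a join.
\end{lemma}
\begin{proof}
Take $\mu$ infinite. Some $s\wedge\bigwedge Y_0$ is a lower bound for $Y$. Otherwise we could choose $y_i\in Y$ for $i<\mu^+$ with $y_i\not\ge s\wedge\bigwedge_{j<i}y_j$, and $Y_0=\{y_i:i<\mu^+\}$ would violate the hypothesis. For the last assertion, apply the first to the set of upper bounds, using (iii).
\end{proof}

If a model $M$ supports some element of $\fL$, then by (i) it supports a least one, which we denote by $s_M$. Clearly $\sigma s_M=s_{\sigma M}$ for $\sigma\in\Aut(\fM)$. The next proof imitates the way in which a canonical base is recovered from a Morley sequence in a stable theory.

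\begin{lemma}\label{lem:indep}
Suppose that $t\le s_M$ is supported by $MB$, that $f$ is supported by $C$, and that $B\ind_M C$. Then $t^f=s_M^f$.
\end{lemma}
\begin{proof}
Put $s=s_M$, and let $p$ be a global $M$-invariant extension of $\tp(B/MC)$. For $\sigma\in G_M$ put $t_{\sigma B}=\sigma t$; this depends only on $\sigma B$. For a non-empty small sequence $I$ of realisations of $p|M$, put $t_I=\bigwedge_{B'\in I}t_{B'}$. Morley sequences will be in $p$ and, unless we say otherwise, over $MC$. Any two of the same length are conjugate under $G_{MC}$.

Let $\mu$ be an infinite bound as in (iv) for $s$ and $f$, and let $J$ be a Morley sequence of length $\mu^{++}$. The map $\beta\mapsto t_{J|\beta}^f$ takes at most $\mu$ values and has convex fibres, so it is constant from some $\alpha>0$ onwards. Hence, for every Morley sequence $J'$ whose length lies in $[\alpha,\mu^{++})$,
\begin{equation}\label{eq:initial}
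t_{J'}^f=t_{J'|\alpha}^f.
\end{equation}
Now take a Morley sequence made of consecutive blocks $(I_i:i<\mu^+)$, each of length $\alpha$. The elements $u_i=\bigwedge_{j\ge i}t_{I_j}$ form a chain below $s$, and $u_i^f=t_{I_i}^f$ by \eqref{eq:initial}. So $t_{I_i}^f=t_{I_j}^f$ for some $i<j$. It follows that $t_I^f=t_{I'}^f$ whenever $I,I'$ have length $\alpha$ and their concatenation is a Morley sequence. Any two Morley sequences have a common continuation of length $\alpha$. Therefore $e=t_I^f$ is the same for all Morley sequences $I$ of length $\alpha$.

Let $\Sigma\subseteq G_M$ be small, and let $I$ be a Morley sequence of length $\alpha$ over $M\cup\bigcup_{\sigma\in\Sigma}\sigma C$. For $\sigma\in\Sigma$ the sequence $\sigma^{-1}I$ is Morley over $MC$, so $\sigma^{-1}t_I\le e$. Thus
\[t_I\le s\wedge\bigwedge_{\sigma\in\Sigma}\sigma e\le s.\]
The $G_M$-orbit of the pair $(t_I,s)$ does not depend on $\Sigma$. By (iii) and Lemma~\ref{lem:meet}, the meet of $s$ with all $\sigma e$, for $\sigma\in G_M$, exists. It is supported by $M$, so it equals $s$. Hence $s\le e$. Choosing $I$ to begin with $B$, we obtain $t_I\le t\le s\le t_I^f$, and (ii) gives $t^f=s^f$.
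\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Fix $f\in\fL$ and a model $M$ supporting some element, and put $s=s_M$. Let
\[P=\Gamma\times\{M':M'\equiv M\}.\]
This set is type-definable, and the conjugates of $s$ are the elements $\gamma s_{M'}$ with $(\gamma,M')\in P$.

\begin{claim}
There are a conjugate $f'$ of $f$ and a support $C'$ of $f'$ such that $\beta s_{M'}\le s^{f'}$ for all $(\beta,M')\in P$ with $(\beta,M')\ind_M C'$.
\end{claim}

Suppose not. Applying automorphisms, we see that the claim fails with any $M''\equiv M$ in place of $M$. Let $C$ support $f$. The least bound in (iv) for the pair $(\gamma s_{M'},f)$ depends only on $\tp(\gamma,M'/C)$, so some small infinite cardinal $\lambda$ exceeds all these bounds. We shall construct $(\gamma_j,M_j)\in P$ for $j\le\lambda$ such that, with
\[s_j=\gamma_js_{M_j},\qquad B_{i,j}=(\gamma_i^{-1}\gamma_k,\,M_k: i\le k\le j),\]
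we have
\begin{itemize}
\item[(a)] $s_{j+1}\not\le s_j^f$ for $j<\lambda$;
\item[(b)] $B_{i,j}\ind_{M_i}C\gamma_i$ for $i\le j\le\lambda$.
\end{itemize}
Condition (b) is automatic for $i=j$. Start with $(\gamma_0,M_0)=(1,M)$.

At a successor stage $j+1$, let $C_j$ consist of $C$ and all $\gamma_i$ and $B_{i,j}$ for $i\le j$. It supports $\gamma_j^{-1}f$. Since the claim fails for $M_j$, there is $(\beta,M_{j+1})\in P$ with
\[(\beta,M_{j+1})\ind_{M_j}C_j\qquad\text{and}\qquad \beta s_{M_{j+1}}\not\le (s_{M_j})^{\gamma_j^{-1}f}.\]
Put $\gamma_{j+1}=\gamma_j\beta$. Applying $\gamma_j$ to the second condition gives (a). For $i\le j$, (C3) gives $(B_{i,j},\beta,M_{j+1})\ind_{M_i}C\gamma_i$. As $\gamma_i^{-1}\gamma_{j+1}=(\gamma_i^{-1}\gamma_j)\beta$, condition (b) follows from (C4).

At a limit stage $j$, consider for each $i<j$ the set
\[P_i=\Bigl\{(\gamma,M')\in P:\Bigl(\bigcup_{i\le k<j}B_{i,k},\ \gamma_i^{-1}\gamma,\ M'\Bigr)\ind_{M_i}C\gamma_i\Bigr\}.\]
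By (C2) it is type-definable and contains $(\gamma_k,M_k)$ whenever $i\le k<j$. By compactness we may choose $(\gamma_j,M_j)\in\bigcap_{i<j}P_i$. This completes the construction.

The elements $t_i=\bigwedge_{i\le k\le\lambda}s_k$ form an increasing chain below $s_\lambda$. Now $\gamma_i^{-1}t_i\le s_{M_i}$ is supported by $B_{i,\lambda}$, and $\gamma_i^{-1}f$ by $C\gamma_i$. So (b) and Lemma~\ref{lem:indep} give $t_i^f=s_i^f$. By (a) we have $t_i^f\ne t_{i+1}^f$ for all $i<\lambda$, and by convexity the $t_i^f$ are pairwise distinct. This contradicts the choice of $\lambda$ and proves the claim.

Put $e=s^{f'}$, and let $\mu$ be an infinite bound for the chains between $s$ and $e$. Let $Y$ be a small set of conjugates of $s$ containing $s$. Apply (C1) to a tuple listing a parameter in $P$ for each member of $Y$. By the claim, we obtain $\sigma\in G_M$ such that $e$ is an upper bound for $\sigma Y$. Thus $\bigvee Y$ exists and lies between $s$ and $\sigma^{-1}e$, so chains between $s$ and $\bigvee Y$ have cardinality at most $\mu$. As in Lemma~\ref{lem:meet}, we cannot increase $\bigvee Y$ strictly $\mu^+$ times by enlarging $Y$. Hence for some small $Y$ the element $n=\bigvee Y$ is the join of all conjugates of $s$. It is fixed by $G$, and $n=\sigma n\le e$.

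Any fixed point is supported by $M$. It therefore lies above $s$, above all conjugates of $s$, and above $n$. In particular $n$ depends on neither $M$ nor $f$. Finally, given $r\le n$, choose $M$ to support $r$. Then $s\le r\le n\le s^{f'}$, so $r^{f'}=s^{f'}\ge n$.
\end{proof}

\section{Invariant families of commensurable objects}

\emph{Invariant} will mean invariant under $\Aut(\fM)$; a small set of parameters can always be named. Let $X$ be an invariant set of tuples of a fixed length, or the quotient of one by an invariant equivalence relation. We take $X$ to be a pure set, a group, a ring, a vector space over an invariant field $K$, or a field, all operations having invariant graphs. Rings need not be associative, so Lie rings are included. Suppose that $\Gamma$ acts on $X$ by automorphisms, and that the graph of the action is invariant. Then $G$ acts on the sub-objects of $X$.

\begin{definition}
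Two sub-objects $S,S'$ of $X$ are \emph{commensurable} if the following cardinal is small, and likewise with $S$ and $S'$ exchanged:
\begin{itemize}
\item $|S\setminus S'|$ for sets;
\item $[S:S\cap S']$ for groups, and the additive index for rings;
\item $\dim_K S/(S\cap S')$ for vector spaces;
\item the degree $[SS':S']$ for fields.
\end{itemize}
An \emph{invariant family} is a non-empty set of sub-objects of $X$ which is preserved by $\Aut(\fM)$ and each of whose members has a support.
\end{definition}

For instance, the fibres $F_a$ of an invariant relation, as $a$ ranges over an invariant set, form an invariant family provided they are sub-objects.

\begin{theorem}\label{thm:main}
Let $X$ be an invariant set, group, ring, vector space or field, and $\Gamma$ a type-definable group with an invariant action on $X$ by automorphisms. Let $\fF$ be an invariant family of pairwise commensurable sub-objects of $X$ which is preserved by $\Gamma$. Then some sub-object $N$, commensurable with the members of $\fF$, is invariant under both $\Gamma$ and $\Aut(\fM)$.

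If $X$ (with its operations and scalars), the action of $\Gamma$, and some member of $\fF$ are type-definable, then $N$ can be chosen type-definable over $\emptyset$.
\end{theorem}
\begin{proof}
We postpone to Section~\ref{sec:fields} the case of fields, and the second assertion for vector spaces over a large field. Fix $F_0\in\fF$, type-definable in the case of the second assertion. Let $\fL$ consist of the sub-objects commensurable with $F_0$ which have a support; for the second assertion keep only the type-definable ones. Then $G$ acts on $\fL$. A set supported by $B$ is a union of types over $B$, so Definition~\ref{dfn:narrow}(i) holds. An invariant type-definable set is type-definable over $\emptyset$, so it suffices to find a fixed point in $\fL$.

\emph{Sets.} Order $\fL$ by inclusion and put $S^F=S\cup F$. Then $\fL$ is closed under small intersections, and (ii) is clear. Intervals in $\fL$ are small, and $F\subseteq T^F\subseteq S\cup F$ for $T\subseteq S$. This gives (iii) and (iv), so Theorem~\ref{thm:fixed} applies.

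\emph{Groups.} Order $\fL$ by inclusion. It is again closed under small intersections and has small intervals. Put
\[S^F=\{x\in X:xSF=SF\}.\]
This is a subgroup with $S\subseteq S^F\subseteq SF$, so it is commensurable with $S$. Write $SF=\bigcup_ix_iF$, a small union. Then $x\in S^F$ if and only if $x^{\pm1}x_i\in SF$ for all $i$, so $S^F$ is type-definable when $X$, $S$ and $F$ are. If $T\subseteq S\subseteq T^F$, then $SF=STF=TF$, which gives (ii). For $T\subseteq S$ the set $TF$ is a union of some of the cosets $x_iF$, which gives (iv). So Theorem~\ref{thm:fixed} applies.

\emph{Vector spaces.} If $K$ is small, then small codimension means small index, and the argument for groups works, with $S^F=S+F$. If $K$ is large, even a countable intersection of hyperplanes may have large codimension. So for the first assertion we order $\fL$ by \emph{reverse} inclusion, meets being sums, and put $S^F=S\cap F$. Condition (ii) is clear. A chain of subspaces in a space of dimension $\nu$ has at most $2^\nu$ members: after well-ordering a basis, each member is determined within the chain by the set of leading indices of its non-zero vectors. This gives (iii), and also (iv), since $S\cap F\subseteq T\cap F\subseteq F$ for $T\supseteq S$.

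\emph{Rings.} Apply Theorem~\ref{thm:fixed} to the semi-lattice of additive subgroups considered above, and let $H$ be its least fixed point. Put
\[N=\bigcap_{g\in G}(H+gF_0).\]
This $G$-invariant group lies between $H$ and $H+F_0$. So it is commensurable with $F_0$ and equals a small sub-intersection; in particular it is type-definable in the case of the second assertion. Let $R$ be the subring generated by $N$. We show that $R=N$.

By the last part of Theorem~\ref{thm:fixed}, we can choose inductively conjugates $(F_j:j<\kappa)$ of $F_0$ with $H\subseteq(H\cap\bigcap_{i<j}F_i)+F_j$. Since $H\subseteq N\subseteq H+F_j$, we have
\[N=\Bigl(N\cap\bigcap_{i<j}F_i\Bigr)+(N\cap F_j).\]
Hence $N\to\prod_{j\in J}N/(N\cap F_j)$ is surjective for every finite $J\subseteq\kappa$. So every element of $N$ is a sum of elements of $N$, each of which lies in all but at most one of the $F_j$ with $j\in J$. A product of fewer than $|J|$ such elements has all its factors in one $F_j$, and so belongs to $F_j\cap R$. Therefore
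\[R\subseteq\sum_{j\in J}(F_j\cap R)\qquad\text{for every infinite }J\subseteq\kappa.\]
Taking $J=\omega$ shows that $R/H$ is small. We can then find an infinite $J$ on which $H+(F_j\cap R)$ is constant, and this gives $R\subseteq H+F_j$ for $j\in J$. As $R$ and $H$ are $G$-invariant, $R\subseteq N$.
\end{proof}

For groups there are two canonical solutions, each with a bound on one of the two indices.

\begin{corollary}\label{cor:groups}
In the group case, there are a least and a greatest $G$-invariant subgroup commensurable with the members of $\fF$, say $N^-$ and $N^+$. For every $F\in\fF$ there are $F',F''\in\fF$ with
\[N^-\subseteq FF'\qquad\text{and}\qquad F\cap F''\subseteq N^+.\]
Moreover, $H=N^-(F\cap N^+)$ is a subgroup with a small $G$-orbit, and
\[[H:H\cap F]\le[F':F'\cap F],\qquad [F:F\cap H]\le[F:F\cap F''].\]
\end{corollary}
\begin{proof}
The statements about $N^-$ follow from Theorem~\ref{thm:fixed} with $r=F\cap N^-$ and $f=F$. A finite product of members of $\fL$ is covered by a small number of left cosets of $F$, so the group generated by a small subfamily of $\fL$ lies in $\fL$. Thus $\fL$ is also narrow under reverse inclusion, with $S^F=S\cap F$. This yields $N^+$, and $r=\langle F,N^+\rangle$ yields $F''$. The normal core of $N^-$ in $N^+$ is $G$-invariant and has small index, so it equals $N^-$. Hence $H$ is one of the small number of subgroups between $N^-$ and $N^+$. Finally, $[H:H\cap F]=[N^-:N^-\cap F]$ and $F\cap H=F\cap N^+$.
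\end{proof}

In particular, if all mutual indices in $\fF$ are finite, uniformly or not, then $F\cap H$ has finite index in $F$ and in $H$.

The next statement is about type-definable sets, but its proof passes through groups which need not be type-definable. Call a symmetric set $Y\ni1$ \emph{boundedly approximate} if a small number of left translates of $Y$ cover $Y^2$. Call two such sets commensurable if each is covered by a small number of left translates of the other. The analogue for uniformly finite coverings is due to Zou \cite{zou}.

\begin{corollary}
Suppose that the group $X$ and the action of $\Gamma$ are type-definable. Let $Y\subseteq X$ be type-definable, boundedly approximate, and commensurable with $gY$ for all $g\in G$. Then $Y$ is commensurable with a $\Gamma$-invariant boundedly approximate set which is type-definable over $\emptyset$.
\end{corollary}
\begin{proof}
The group $\langle Y\rangle$ is commensurable with $Y$, so Theorem~\ref{thm:main} provides a $G$-invariant subgroup $N$ commensurable with $Y$. Let $Y$ be type-definable over a model $M$, and put
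\[D_0=\{x^{-1}y: x,y\in Y,\ x\equiv_M y\},\qquad D=\bigcup_{g\in G}gD_0.\]
The set $D$ is symmetric and $G$-invariant. It is type-definable, as the union amounts to an existential quantifier over $\Gamma\times\{M':M'\equiv M\}$. Lying in the same left coset of $N$ is a bounded $M$-invariant equivalence relation on $Y$, so it is implied by $\equiv_M$. Thus $D\subseteq N$. On the other hand $Y$ is covered by translates of $D_0$, one for each type over $M$. So a small number of translates of $D$ cover $N$, which contains $D^2$.
\end{proof}

We end this section with two limits to Theorem~\ref{thm:main}. The second was suggested by the use of orientations in \cite{ehn}.

\begin{example}\label{ex:tree}
Let $T$ be the regular tree of infinite valency. Consider the structure with sorts for the vertices, the oriented edges and $\Aut(T)$, equipped with the endpoint maps, the group action, and the relation ``the edge $e$ points towards the vertex $v$''. Let $\fM$ be a monster model of its theory.

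(a) \emph{The group $\Gamma$ cannot be replaced by a countable union of definable sets.} Name a vertex $o$, and let $\Gamma$ consist of the group elements moving $o$ a finite distance. For $v$ at finite distance from $o$, let $F_v$ be the set of oriented edges pointing towards $v$. These sets have finite symmetric differences, and form an invariant family preserved by $\Gamma$. A $\Gamma$-invariant set contains all or none of the oriented edges incident to $o$. But $F_o$ contains the large set of incoming edges and omits the large set of outgoing ones.

(b) \emph{There is no analogue for equivalence relations, even for trivial $\Gamma$.} Name no parameter. For a vertex $v$, let $E_v$ relate two unoriented edges if their endpoints nearer to $v$ coincide. Each $E_v$-class meets at most two $E_w$-classes, for all $v,w$. Suppose $E$ is an invariant equivalence relation such that each $E_v$-class meets a small number of $E$-classes. Then $E$ relates two distinct adjacent edges. All such pairs have the same type, so each $E$-class contains a whole connected component, and meets a large number of $E_v$-classes.
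\end{example}

\section{Fields}\label{sec:fields}

The intersection of two commensurable fields need not be commensurable with either \cite{wat}, and this is the obstacle identified in \cite{byw}. We avoid it by working with composita, and by using Weil's notion of a field of definition in place of Galois theory.

All fields lie in a common field. For a subfield $S$ and a set $Y$, let $\dim_SY$ be the dimension of the $S$-span of $Y$. By an \emph{$S$-basis} of a subfield $F$ we mean a subset of $F$ which is a basis of its $S$-span. That span is the compositum $SF$ whenever $SF/S$ is algebraic, in particular whenever $\dim_SF$ is finite. Given an $S$-basis $B$ of $F$, let $S^F\subseteq S$ be the field generated by the coordinates of all elements of $F$ with respect to $B$.

\begin{lemma}\label{lem:field}
The field $S^F$ does not depend on $B$. Moreover:
\begin{enumerate}
\item If $S\subseteq T$ and some $S$-basis of $F$ is a $T$-basis, then $S^F=T^F$.
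\item If $T^F\subseteq S\subseteq T$, then $S^F=T^F$ and $\dim_SF=\dim_TF$.
\item For every $Y\subseteq S$ we have $\dim_{S^F}Y\le\dim_FY$.
\end{enumerate}
\end{lemma}
\begin{proof}
We check that a subfield $D\subseteq S$ contains the coordinates if and only if every $D$-linearly independent subset of $F$ is $S$-linearly independent. If $D$ contains them, this holds because independent vectors of $D^{(B)}$ stay independent over $S$. Conversely, for $x\in F\setminus B$ the set $B\cup\{x\}$ is dependent over $S$, hence over $D$, so the coordinates of $x$ lie in $D$. Thus $S^F$ does not depend on $B$.

In (i), the coordinates over $S$ and over $T$ are the same. In (ii), any $T$-basis of $F$ is an $S$-basis. For (iii), let $y_1,\dots,y_k\in S$ be independent over $S^F$, and suppose $\sum_ix_iy_i=0$ with $x_i\in F$. Write $x_i=\sum_{b\in B}c_{ib}b$ with $c_{ib}\in S^F$. As $B$ is independent over $S$, we have $\sum_ic_{ib}y_i=0$ for every $b$. So all $c_{ib}$, and hence all $x_i$, vanish.
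\end{proof}

We first treat finite degrees, where no model theory is involved. The choice of $k$ in the proof follows an idea of Peter Neumann (see \cite{bl}), in the form used for vector spaces in \cite{kp}.

\begin{theorem}\label{thm:fields}
Let $\fF$ be a non-empty family of subfields of a field $L$ such that $[FF':F]\le n<\infty$ for all $F,F'\in\fF$. Then there is a subfield $N$, invariant under every automorphism of $L$ preserving $\fF$, such that for all $F\in\fF$
\[[NF:N]\le n\qquad\text{and}\qquad[NF:F]\le n^{(n+2)^{n-1}}.\]
It is a finite intersection of finite composita of members of $\fF$.
\end{theorem}
\begin{proof}
For $k\ge1$ let $\fF_k$ be the set of composita of $k$ members of $\fF$, with repetitions allowed. Put $m(S)=\max_{F\in\fF}\dim_SF$ and $m_k=\min_{S\in\fF_k}m(S)$. Since $n\ge m_1\ge m_2\ge\dots\ge1$, there is $k\le(n+2)^{n-1}$ with $m_k=m_{(n+2)k}$. Call this value $m$, and put
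\[\fS=\{S\in\fF_k:m(S)=m\},\qquad N=\bigcap\fS.\]
Then $N$ has the required invariance, and $[NF:F]\le[SF:F]\le n^k$ for $S\in\fS$ and $F\in\fF$.

Fix $F\in\fF$. We first show that
\begin{equation}\label{eq:few}
\dim_{S_0\cap\dots\cap S_n}F\le n\qquad\text{for all }S_0,\dots,S_n\in\fS.
\end{equation}
The field $T=FS_0\cdots S_n$ lies in $\fF_{(n+2)k}$, so some $F'\in\fF$ contains $m$ elements independent over $T$. As $m(S_i)=m$, they form an $S_i$-basis of $F'$ for each $i$, and hence a $T$-basis. By Lemma~\ref{lem:field}(i), $T^{F'}\subseteq S_0\cap\dots\cap S_n$. Since $F\subseteq T$, Lemma~\ref{lem:field}(iii) gives $\dim_{T^{F'}}F\le\dim_{F'}F\le n$. This proves \eqref{eq:few}.

Start with any $D\in\fS$, and replace $D$ by $D\cap S$ with $S\in\fS$ for as long as this increases $\dim_DF$. By \eqref{eq:few} the process stops after fewer than $n$ steps, with $\dim_DF\le n$. At that point $\dim_{D\cap S}F=\dim_DF$ for every $S\in\fS$, so $D^F=(D\cap S)^F\subseteq S$. Hence $D^F\subseteq N\subseteq D$, and $[NF:N]=\dim_DF\le n$ by Lemma~\ref{lem:field}(ii). Finally $[S:N]\le n^k$ for $S\in\fS$, so $N$ is a finite sub-intersection of $\fS$.
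\end{proof}

We now return to $\fM$. Infinite sums and composita destroy type-definability, so for the second assertion of Theorem~\ref{thm:main} we need the following. The first step of the proof is a variant of B.~H.~Neumann's covering lemma. The second uses Baire category in the manner of Newelski and Petrykowski \cite{np}.

\begin{proposition}\label{prp:finite}
Let $X$, the action of $\Gamma$, and a sub-object $F$ be type-definable, and let $F$ be commensurable with its conjugates. Suppose that either $X$ is a vector space over a large type-definable field $K$, or $X$ is a field and $F$ is large. Then the mutual codimensions, respectively degrees, of the conjugates of $F$ have a common finite bound.
\end{proposition}
\begin{proof}
Note that an extension of small degree of a large field $F$ is algebraic: if $x$ were transcendental, the elements $1/(x-c)$ for $c\in F$ would be independent.

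\emph{Finiteness.} Let $F'$ be a conjugate of $F$. Choose a small $B\subseteq F'$ which spans $F'$ modulo $F$, respectively over $F$. For finite $B_0\subseteq B$, the elements of $F'$ spanned in this sense by $B_0$ form a type-definable additive subgroup $W$. These subgroups cover $F'$, and they and $F'$ are type-definable over one model $M$.

Suppose each $W$ has large index in $F'$. By the Erd\H os--Rado Theorem there is an $M$-indiscernible sequence $(x_i:i<\omega)$ in $F'$ with $x_0-x_1\notin W$. By compactness, $W$ has an open neighbourhood $U$ in the type space $S_{F'}(M)$ such that no difference of two realisations of $U$ realises $\tp(x_0-x_1/M)$. Viewing $U$ as a subset of $F'$, its translates $x_i+U$ are pairwise disjoint. Hence $U$ is null for any translation-invariant finitely additive probability measure on the subsets of $F'$, and such a measure exists as $F'$ is abelian. But finitely many of the sets $U$ cover $F'$, a contradiction.

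So some $W$ has small index. For vector spaces this forces $W=F'$, as $K$ is large. For fields, $W\cap xW\ne0$ for each non-zero $x\in F'$. Thus $F'\subseteq F(B_0)$, which is a finite extension of $F$.

\emph{Uniformity.} Let $F$ be type-definable over $b$, and put $A=\Gamma\times\{b':b'\equiv b\}$. For $a=(\gamma,\sigma b)\in A$ put $F_a=\gamma\sigma F$. Then $G$ acts transitively on $A$ with $gF_a=F_{ga}$, and the relation $x\in F_a$ is type-definable. For a finite tuple $x$ from $X$, let $r(x,a)$ be the dimension of the span of $x$ modulo $F_a$, respectively $\log_2\dim_{F_a}(x\cup\{1\})$. The condition $r(x,a)\le n$ is type-definable, since a non-trivial linear relation can be normalised to have a coefficient $1$. Expressing $x$ in a basis, we find a finite tuple $y$ from $F_a$, depending only on $x$ and $a$, such that
\begin{equation}\label{eq:rank}
r(x,c)\le r(x,a)+r(y,c)\qquad\text{for all }c\in A.
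\end{equation}

Put $d(a,c)=\sup_{x\subseteq F_a}r(x,c)$, which is finite by the first step. For a global type $p$ in $A$, put $r(x,p)=r(x,c)$ for any $c\models p|x$, and $d(a,p)=\sup_{x\subseteq F_a}r(x,p)$. If $c\models p|a$, then $d(a,c)$ and $d(c,a)$ do not depend on the choice of $c$. So $d(a,p)\le d(a,c)<\infty$, and \eqref{eq:rank} gives, for all $a'\in A$,
\begin{equation}\label{eq:triangle}
d(a',p)\le d(a',a)+d(a,p),\qquad d(a',a)\le d(a',p)+d(c,a).
\end{equation}

The group $G$ acts by homeomorphisms on the compact space of global types in $A$. Let $Z$ be a minimal non-empty closed $G$-invariant subset, and fix $a\in A$. The closed sets $Z_n=\{p\in Z:d(a,p)\le n\}$ cover $Z$, so some $Z_n$ has non-empty interior in $Z$. By minimality, finitely many translates $g_iZ_n$ cover $Z$. The first inequality in \eqref{eq:triangle} now gives
\[d(a,p)\le n':=n+\max_id(a,g_ia)\qquad\text{for all }p\in Z.\]
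By transitivity, $d(a',p)\le n'$ for all $a'\in A$ and $p\in Z$. Fix $p\in Z$ and $c\models p|a$. The second inequality gives $d(a',a)\le n'+d(c,a)$ for all $a'$, and by transitivity this bounds $d$ on $A\times A$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Let $X$ be a field. If $F_0$ is small, take for $N$ the intersection of its conjugates. This is a small sub-intersection, so both assertions hold. Assume then that $F_0$ is large, so that all the extensions below are algebraic.

For the first assertion, order $\fL$ by reverse inclusion. It is closed under small composita. If $S,F\in\fL$, then $[S:S^F]\le[SF:F]$ by Lemma~\ref{lem:field}(iii), so $S^F\in\fL$. Condition (ii) of Definition~\ref{dfn:narrow} is Lemma~\ref{lem:field}(ii). Condition (iii) holds because a chain of fields between $S$ and $T$ is a chain of $S$-subspaces of $T$. For (iv), well-order an $S$-basis $B$ of $F$. Given $T\supseteq S$, the elements of $B$ outside the $T$-span of their predecessors form a $T$-basis $B_T$ of $F$. If $T\subseteq T'$ and $B_T=B_{T'}$, then $T^F=(T')^F$ by Lemma~\ref{lem:field}(i). So $T\mapsto T^F$ takes at most $2^{|B|}$ values on any chain of extensions of $S$. Thus $\fL$ is narrow, and Theorem~\ref{thm:fixed} applies.

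For the second assertion, Proposition~\ref{prp:finite} lets us apply Theorem~\ref{thm:fields} to the conjugates of $F_0$. A finite compositum of conjugates is a finite extension of a type-definable field, hence type-definable. So the resulting field $N$ is type-definable.

It remains to prove the second assertion for vector spaces over a large field. By Proposition~\ref{prp:finite}, the conjugates of $F_0$ have uniformly finite mutual codimensions. For such a family, some finite sum $N$ of finite intersections of its members has finite mutual codimension with each member, and is fixed by every automorphism of the lattice of subspaces which preserves the family (\cite{wa98}; for this form see \cite[Theorem 5.3]{pr}). This $N$ is type-definable and $G$-invariant.
\end{proof}

\end{document}
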